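# A sum-rule proof of the broadband estimate for scattering by a small disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capdeboscq proved that the field scattered by a small penetrable disk is small, uniformly in the contrast, at all frequencies outside a set of small measure. His proof locates the quasi-resonances and estimates the width of each. We give a short proof that does neither. Green's identity gives a bound, independent of the contrast, for a weighted $L^2$ norm in frequency of each Fourier mode. Chebyshev's inequality then bounds the exceptional set. The argument also removes a loss of more than two derivatives and gives exceptional sets of optimal order.

## 1. Results

### Setting

A disk of radius $\varepsilon$ and index $q>0$ is centred at the origin of a plane of index $q_0>0$. Let $k=\sqrt{q_0}\,\omega$ be the wavenumber and $\lambda=\sqrt{q/q_0}$ the contrast. Write $H_n=J_n+iY_n$ for the Hankel function of the first kind, and $M_n=|H_n|$ on $(0,\infty)$. The incident field and, for $r\ge\varepsilon$, the outgoing scattered field are

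$$u^i=\sum_{n\in\mathbb Z}a_nJ_n(kr)e^{in\varphi},\qquad u^s=\sum_{n\in\mathbb Z}a_nR_{|n|}(k\varepsilon)H_n(kr)e^{in\varphi}.$$

Continuity of the total field and its normal derivative at $r=\varepsilon$ gives

$$R_n(x)=-\frac{\operatorname{Re}D_n(x)}{D_n(x)},\qquad D_n(z)=\lambda zJ_n'(\lambda z)H_n(z)-zH_n'(z)J_n(\lambda z).\tag{1}$$

For $x>0$, the Wronskian identity $J_nY_n'-J_n'Y_n=2/(\pi x)$ shows that $H_n'/H_n$ is not real. Since $J_n$ and $J_n'$ have no common positive zero, $D_n(x)\ne0$. Clearly $|R_n|\le1$.

Let $\mu_n=\sup_{t>0}|J_n(t)|$. For $\sigma\in\mathbb R$ we use the seminorms of [1]:

$$\|u^s(r)\|_{H_*^\sigma}^2=2\pi\sum_{n\ne0}(1+|n|)^{2\sigma}\,|a_nR_{|n|}(k\varepsilon)H_n(kr)|^2,$$

$$\mathcal N^\sigma(u^i)^2=2\pi\sum_{n\ne0}(1+|n|)^{2\sigma}\,|a_n|^2\mu_{|n|}^2.$$

The mean of $u^s$ on the circle of radius $r$ is $\langle u^s\rangle_r=u^i(0)R_0(k\varepsilon)H_0(kr)$.

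### The known result

The following is the broadband theorem with which [1] culminates.

**Theorem A** (Capdeboscq [1, Theorem 6.5]). *Let $\lambda>0$, $0<\varepsilon<1/15$ and $L=1+|\ln\varepsilon|$.*

*(a) For every $\alpha>0$ there is an open set $I_1$ with $|I_1|\le\varepsilon^{1/8}|\ln\varepsilon|$ such that, for $k\notin I_1$ and $r\ge\varepsilon^{1/4}$,*

$$\|u^s(r)\|_{H_*^\sigma}\le\frac{21}{\alpha}\sqrt{\frac{\varepsilon^{1/4}}{r}}\;\mathcal N^{\sigma+2+\alpha}(u^i).$$

*If $\lambda\le\varepsilon^{-3/4}$, one can take $I_1=\emptyset$.*

*(b) There is an open set $I_0$ with $|I_0|\le L^{-1/12}\ln|\ln\varepsilon|$ and $\varepsilon I_0\subset(0,\zeta_0)$, where $\zeta_0\approx0.3135$, such that, for $k\notin I_0$ and $r\ge\varepsilon$,*

$$|\langle u^s\rangle_r|\le21\max\left(\sqrt{\frac{2}{L^{1/12}r}},\ \frac{M_0(m_\lambda r/\varepsilon)}{M_0(m_\lambda)}\right)|u^i(0)|,\qquad m_\lambda=\frac1{\lambda\sqrt{1+\ln\lambda}}.$$

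*If $\lambda\varepsilon<L^{-7/12}$, one can take $I_0=\emptyset$.*

I follow the arXiv version of [1]; I have not seen the text of its corrigendum. The statement above differs from the printed one in three ways.

- The printed statement squares the left side in (a) and omits $|u^i(0)|$ in (b). Homogeneity in $u^i$ forces both corrections.
- It restricts (b) to $L^{1/12}r\le1$. We need no such restriction.
- It reads $|I_0|\le(\ln\ln\varepsilon+2)/(\ln\varepsilon+1)$ and $I_0\subset(0,\zeta_0)$. The versions above are those obtained in the proof in [1]. Section 6 shows that the printed versions are false, even with $|\ln\varepsilon|$ in place of $\ln\varepsilon$.

The proof in [1] locates the quasi-resonances between zeros of Bessel functions and bounds the length of an interval around each one. It then sums these lengths and combines several ranges of the contrast. It rests on a detailed study of $J_n'/J_n$ and $Y_n'/Y_n$ in Sections 4, 7, 8 and Appendix A of that paper.

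I know of no other proof. The three-dimensional analogue [2] uses the same method. Lafontaine, Spence and Wunsch [3] prove bounds at most frequencies for general scatterers, but those bounds concern a fixed scatterer and grow polynomially in $k$.

### What is new

We prove the following stronger statement, which has a free length scale $\rho$.

**Theorem 1.** *Let $\lambda,\varepsilon>0$, $\rho\ge7\varepsilon$ and $\ell=\ln(\rho/\varepsilon)$. There are open sets $E_1,E_0\subset(0,\infty)$, depending only on $\lambda,\varepsilon,\rho$, with the following properties.*

*(a) $|E_1|\le6\varepsilon^2/\rho^3$. For $k\notin E_1$, $r\ge\rho$ and $\sigma\in\mathbb R$,*

$$\|u^s(r)\|_{H_*^\sigma}\le\frac52\sqrt{\frac\rho r}\;\mathcal N^\sigma(u^i).$$

*If $\lambda\varepsilon\le\rho$, then $E_1=\emptyset$.*

*(b) $|E_0|\le2/(\rho\ell)$ and $\rho E_0\subset(0,1/25)$. For $k\notin E_0$ and $r\ge\varepsilon$,*

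$$|\langle u^s\rangle_r|\le4\sqrt{\frac\rho r}\;|u^i(0)|.$$

*If $\lambda\varepsilon\sqrt\ell\le\rho$, then $E_0=\emptyset$.*

Two choices of $\rho$ give Theorem A, with these improvements.

| | Theorem A | Here |
|---|---|---|
| Measure of $I_1$ | $\varepsilon^{1/8}\lvert\ln\varepsilon\rvert$ | $6\varepsilon^{5/4}$ |
| Constant and norm in (a) | $\frac{21}\alpha\mathcal N^{\sigma+2+\alpha}$ | $\frac52\mathcal N^\sigma$ |
| Measure of $I_0$ | $L^{-1/12}\ln\lvert\ln\varepsilon\rvert$ | $\frac1{22}L^{-11/12}$ |
| Second term of the maximum in (b) | present | not needed |

The proof occupies Sections 2–5 and uses no result of [1]. Section 6, which the proof does not need, shows that both measure bounds have the optimal order. The other estimates of [1], which concern particular ranges of frequency or contrast, are not treated here.

The key step, Lemma 2, is a sum rule of Kramers–Kronig type. Such rules are classical for passive systems [4] and are used in optics to bound the local density of states [5]. The new point is that a sum rule can replace the analysis of the quasi-resonances. As in [1], we also use $|R_n|\le1$, the monotonicity of $tM_n(t)^2$, the sign of $J_n'/J_n$ on $(0,n)$, and a theorem of Landau.

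## 2. Classical facts about Bessel functions

Nothing in this section involves the scatterer. We use the standard recurrences and the following facts [6, §§10.14, 10.21]. The zeros of $J_n$ are real. For $n\ge1$, both $J_n$ and $J_n'$ are positive on $(0,n)$. For $t>0$ we have $|J_n(t)|\le1$ and $|J_1(t)|\le t/2$, and hence $J_0(t)\ge1-t^2/4$.

Landau [7] proved that $n^{1/3}\mu_n$ increases with $n$. Since $\mu_1\ge J_1(2)>4/7$,

$$\mu_n\ge\tfrac47\,n^{-1/3}\qquad(n\ge1).\tag{2}$$

Nicholson's formula [8, §13.73] is

$$M_n(t)^2=\frac8{\pi^2}\int_0^\infty K_0(2t\sinh s)\cosh(2ns)\,ds.$$

It shows that $M_n(t)$ decreases in $t$ and increases in $n\ge0$. It also implies [8, §13.74] that

$$tM_n(t)^2\ \text{ decreases in } t \text{ for }n\ge1,\qquad tM_0(t)^2\le2/\pi.\tag{3}$$

Insert $K_0(y)\le K_{1/2}(y)=\sqrt{\pi/(2y)}\,e^{-y}$, $\sinh s\ge s+s^3/6$ and $\cosh(2ns)\le e^{2ns}$ in Nicholson's formula, and rescale $s$. For $n\ge1$ this gives

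$$M_n(n)^2\le\frac{4n^{-2/3}}{\pi^{3/2}}\int_0^\infty\frac{e^{-s^3/3}}{\sqrt s}\,ds\le\frac{4(2+e^{-1/3})}{\pi^{3/2}}\,n^{-2/3}<2n^{-2/3}.\tag{4}$$

Here the integrand was bounded by $s^{-1/2}$ on $(0,1)$ and by $s^2e^{-s^3/3}$ on $(1,\infty)$.

For $n\ge1$, the recurrence $tH_n'=tH_{n-1}-nH_n$ and the inequality $M_{n-1}\le M_n$ give

$$\frac{tM_n'(t)}{M_n(t)}=\operatorname{Re}\frac{tH_n'(t)}{H_n(t)}\le t-n.\tag{5}$$

Dividing by $t$ and integrating, we obtain

$$M_n(t)\le(e\theta)^nM_n(\theta t)\qquad(0<t\le n,\ \ 0<\theta\le1).\tag{6}$$

Finally,

$$\frac2\pi\ln\frac1t\le M_0(t)\le\ln\frac1t,\qquad tM_1(t)\ge\frac2\pi\qquad(0<t\le1/100).\tag{7}$$

Indeed, in this range the series [6, (10.8.2)] shows that $-\frac\pi2Y_0(t)-\ln\frac1t$ differs from $\ln2-\gamma=0.1159\ldots$ by at most $t^2\ln\frac1t$. It therefore lies in $(0,\frac18)$, and the bounds on $M_0$ follow from $|Y_0|\le M_0\le1+|Y_0|$. The last bound holds because $(tY_1)'=tY_0<0$ and $tY_1\to-2/\pi$ as $t\to0$.

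## 3. The sum rule

Let

$$w_n(x)=J_n(x)+R_n(x)H_n(x).$$

This is the $n$-th mode of the total field on the boundary of the disk, when $a_n=1$ and $k\varepsilon=x$.

**Lemma 2.** *For every $\lambda>0$,*

$$\int_0^\infty|w_n(x)|^2\,\frac{dx}x\le\frac1{2n}\qquad(n\ge1),\tag{8}$$

$$\int_0^\infty|w_0(x)|^2\,\frac{x\,dx}{x^2+\kappa^2}\le1+\ln\frac1\kappa\qquad(0<\kappa\le1).\tag{9}$$

*Proof.* Put $F_n(z)=J_n(\lambda z)H_n(z)/D_n(z)$, so that

$$\frac1{F_n(z)}=\frac{\lambda zJ_n'(\lambda z)}{J_n(\lambda z)}-\frac{zH_n'(z)}{H_n(z)}.\tag{10}$$

For $x>0$, formula (1) and the Wronskian identity give

$$w_n(x)=-\frac{2i}\pi\,\frac{J_n(\lambda x)}{D_n(x)},\qquad\operatorname{Im}F_n(x)=\frac2\pi\,\frac{J_n(\lambda x)^2}{|D_n(x)|^2}=\frac\pi2|w_n(x)|^2.\tag{11}$$

*Step 1: positivity.* Let $\operatorname{Im}z>0$, and define

$$v(s)=\begin{cases}H_n(z)J_n(\lambda zs),&0\le s\le1,\\ J_n(\lambda z)H_n(zs),&s\ge1.\end{cases}$$

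This function is continuous and decays exponentially. It is not identically zero, because $J_n(\lambda z)\ne0$. Its derivative has the jump $v'(1^-)-v'(1^+)=D_n(z)$. Away from $s=1$ it solves

$$-(sv')'+n^2v/s=z^2m\,s\,v,$$

where $m=\lambda^2$ for $s<1$ and $m=1$ for $s>1$. Multiplying by $\bar v$ and integrating by parts gives

$$D_n(z)\overline{v(1)}=P-z^2Q,$$

where

$$P=\int_0^\infty\Big(|v'|^2+\frac{n^2}{s^2}|v|^2\Big)s\,ds\ge0,\qquad Q=\int_0^\infty m|v|^2s\,ds>0.$$

Since $\operatorname{Im}(P/z-zQ)<0$, neither $D_n(z)$ nor $v(1)$ vanishes, and

$$zF_n(z)=\frac{|v(1)|^2}{P/z-zQ}$$

has positive imaginary part. Thus $h(z)=\operatorname{Im}(zF_n(z))$ is a positive harmonic function on the upper half-plane.

*Step 2: Poisson's inequality.* The last formula shows that $F_n$ is real on the imaginary axis. By reflection, $h(-\bar z)=h(z)$. By (11), $h$ therefore extends continuously to $\mathbb R\setminus\{0\}$, with $h(\pm x)=\frac\pi2x|w_n(x)|^2$ for $x>0$.

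A positive harmonic function dominates the Poisson integral of its boundary values:

$$h(i\kappa)\ge\frac1\pi\int_{\mathbb R}\frac{\kappa\,h(x)}{x^2+\kappa^2}\,dx\qquad(\kappa>0).$$

To see this, map the half-plane onto the unit disk with $i\kappa\mapsto0$, then use the mean value property and Fatou's lemma. In our case the inequality reads

$$\int_0^\infty|w_n(x)|^2\frac{x\,dx}{x^2+\kappa^2}\le F_n(i\kappa)=\left(\frac{\lambda\kappa\,\mathrm I_n'(\lambda\kappa)}{\mathrm I_n(\lambda\kappa)}-\frac{\kappa K_n'(\kappa)}{K_n(\kappa)}\right)^{-1},$$

where $\mathrm I_n$ and $K_n$ are the modified Bessel functions, which are positive.

*Step 3: removing the contrast.* The recurrences $s\mathrm I_n'=n\mathrm I_n+s\mathrm I_{n+1}$ and $-sK_n'=nK_n+sK_{|n-1|}$ give

$$\frac1{F_n(i\kappa)}\ge2n+\frac{\kappa K_{|n-1|}(\kappa)}{K_n(\kappa)}.$$

For $n\ge1$ we get $F_n(i\kappa)\le1/(2n)$, and letting $\kappa\to0$ proves (8).

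For $n=0$ we get $F_0(i\kappa)\le K_0(\kappa)/(\kappa K_1(\kappa))$. Since $K_0\le K_1$ and $sK_1(s)$ decreases, for $\kappa\le1$ we have

$$K_0(\kappa)=K_0(1)+\int_\kappa^1K_1(s)\,ds\le\kappa K_1(\kappa)\Big(1+\ln\frac1\kappa\Big).$$

This proves (9). ∎

## 4. Proof of Theorem 1

Put $\theta=\varepsilon/\rho\le1/7$, so that $\ell=\ln(1/\theta)>1$. We use the variables $t=k\rho$ and $x=k\varepsilon=\theta t$.

### Part (a)

For $n\ge1$ define the open sets

$$S_n=\{t>0:\ |R_n(\theta t)|\,M_n(t)>\sqrt2\,n^{-1/3}\},\qquad E_1=\rho^{-1}\bigcup_{n\ge1}S_n.$$

*The estimate.* If $k\notin E_1$ and $r\ge\rho$, then (3) and (2) give, for every $n\ge1$,

$$|R_n(k\varepsilon)|\,M_n(kr)\le\sqrt{\frac\rho r}\,\sqrt2\,n^{-1/3}\le\frac52\sqrt{\frac\rho r}\,\mu_n.$$

Squaring and summing over the modes gives the estimate.

*The measure.* By (4) and $|R_n|\le1$, we have $S_n\subset(0,n)$. Put $\beta_n=n^{-1/3}(e\theta)^{-n}$, and note that $\beta_n\ge7/e>5/2$. For $t\in S_n$, inequality (6) gives

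$$|w_n(\theta t)|\ge|R_n(\theta t)|\,M_n(\theta t)-1>\sqrt2\,\beta_n-1>\beta_n.\tag{12}$$

Hence, by (8),

$$\frac{\beta_n^2\,|S_n|}n\le\int_{S_n}|w_n(\theta t)|^2\frac{dt}t\le\frac1{2n}.$$

Summing over $n$, we obtain

$$\rho|E_1|\le\sum_{n\ge1}\frac1{2\beta_n^2}\le\frac12\sum_{n\ge1}n(e\theta)^{2n}=\frac{e^2\theta^2}{2(1-e^2\theta^2)^2}\le6\theta^2.$$

*The empty case.* Suppose that $\lambda\theta\le1$ and $t\in S_n$. Then $\lambda x<n$, so the first term of (10) is positive at $z=x$. Also $x<n/7$, so (5) gives $\operatorname{Re}(1/F_n(x))\ge n-x\ge6/7$. By (11),

$$|w_n(x)|^2\le\frac2\pi|F_n(x)|\le\frac2\pi\cdot\frac76<1.$$

This contradicts (12). Hence $E_1=\emptyset$.

### Part (b)

Define the open sets

$$S_0=\{t>0:\ |R_0(\theta t)|>5\sqrt t\},\qquad E_0=\rho^{-1}S_0.$$

Since $|R_0|\le1$, we have $S_0\subset(0,1/25)$. In particular, (7) applies at $x=\theta t$ whenever $t\in S_0$.

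*The estimate.* If $k\notin E_0$, then (3) gives

$$|R_0(k\varepsilon)|^2M_0(kr)^2\le25k\rho\cdot\frac2{\pi kr}\le16\,\frac\rho r.$$

*The measure.* Let $t\in S_0$ with $t\ge1/\ell$. Then $\ell\sqrt t>1$, and (7) gives

$$|w_0(\theta t)|\ge5\sqrt t\cdot\frac2\pi\ell-1>2\ell\sqrt t.$$

Now apply (9) with $\kappa=\theta/\ell$:

$$2\ell^2\,\big|S_0\cap[1/\ell,\infty)\big|\le\int_0^\infty|w_0(\theta t)|^2\frac{t\,dt}{t^2+\ell^{-2}}\le1+\ell+\ln\ell\le2\ell.$$

Adding the interval $(0,1/\ell)$ gives $|S_0|\le2/\ell$.

*The empty case.* Suppose that $\lambda\theta\sqrt\ell\le1$ and $t\in S_0$. Since $\theta\sqrt\ell\le1$ as well, both $x$ and $\lambda x$ are at most $t/\sqrt\ell$. We have

$$D_0(x)=xH_1(x)J_0(\lambda x)-\lambda xJ_1(\lambda x)H_0(x).\tag{13}$$

Thus $|\operatorname{Re}D_0(x)|\le\frac12(x^2+\lambda^2x^2)\le t^2$. By (7), $M_0(x)\le\ell+\ln(1/t)\le\ell/t$, and so

$$|D_0(x)|\ge\frac2\pi\Big(1-\frac{t^2}4\Big)-\frac{t^2}{2\ell}\cdot\frac\ell t>\frac12.$$

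Therefore $|R_0(x)|\le2t^2<5\sqrt t$, a contradiction. Hence $E_0=\emptyset$. ∎

## 5. Proof of Theorem A

**(a)** Take $\rho=\varepsilon^{1/4}$ and $I_1=E_1$. This is allowed because $\rho/\varepsilon>15^{3/4}>7$. Then

$$|I_1|\le6\varepsilon^{5/4}\le\varepsilon^{1/8}|\ln\varepsilon|,$$

and $I_1=\emptyset$ when $\lambda\le\varepsilon^{-3/4}$. The estimate follows from

$$\tfrac52\,\mathcal N^\sigma\le\tfrac52\,2^{-2-\alpha}\,\mathcal N^{\sigma+2+\alpha}\le\tfrac{21}\alpha\,\mathcal N^{\sigma+2+\alpha}.$$

**(b)** Take $\rho=50L^{-1/12}$ and $I_0=E_0$. Here $L>3.7$ and $\ell=L-1+\ln50-\frac1{12}\ln L$, so $\frac{11}{12}L\le\ell\le2L$. In particular $\rho\ge7\varepsilon$. Theorem 1(b) gives $\varepsilon I_0\subset(0,1/175)\subset(0,\zeta_0)$ and

$$|I_0|\le\tfrac1{22}L^{-11/12}\le L^{-1/12}\ln|\ln\varepsilon|.$$

For $k\notin I_0$ and $r\ge\varepsilon$ it gives

$$|\langle u^s\rangle_r|\le20\sqrt{\frac2{L^{1/12}r}}\;|u^i(0)|.$$

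Finally, if $\lambda\varepsilon<L^{-7/12}$, then $\lambda\varepsilon\sqrt\ell\le\sqrt2\,L^{-1/12}\le\rho$, so $I_0=\emptyset$. ∎

## 6. The measure bounds have the optimal order

**Proposition 3.** *For every $C>0$ there is $c>0$ such that the following holds whenever $\varepsilon/\rho$ is small enough. For each $n\in\{0,1\}$ there is a contrast $\lambda>1$ for which $|R_n(k\varepsilon)H_n(k\rho)|>C$ on an interval of wavenumbers $k\ge c/\rho$. The length of this interval is at least*

$$\frac c{\rho\ln(\rho/\varepsilon)}\quad\text{if }n=0,\qquad\qquad\frac{c\,\varepsilon^2}{\rho^3}\quad\text{if }n=1.$$

*Proof.* We first find an absolute constant $b>0$ such that, for every small $\xi>0$, some $\lambda>1$ gives $|R_n|\ge b$ on $[\xi,(1+\delta)\xi]$. Here $\delta=1/\ln(1/\xi)$ if $n=0$, and $\delta=\xi^2$ if $n=1$. Let $x$ range over this interval and put $y=\lambda x$. All implied constants below are absolute.

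*Case $n=0$.* Take $\lambda=\sqrt{2\delta}/\xi$. The expansions at the origin give

$$J_0(y)=1+O(\delta),\qquad yJ_1(y)=\delta+O(\delta^2),$$

$$xH_1(x)=-\frac{2i}\pi+O(\delta),\qquad H_0(x)=-\frac{2i}{\pi\delta}+O(1).$$

By (13), $D_0(x)=O(\delta)$. On the other hand,

$$\operatorname{Re}D_0(x)=xJ_1(x)J_0(y)-yJ_1(y)J_0(x)=-\delta+O(\delta^2).$$

So $|R_0(x)|$ is bounded below, by (1).

*Case $n=1$.* Put $g(y)=yJ_0(y)/J_1(y)$ and $p(x)=xY_0(x)/Y_1(x)$. The recurrences give

$$\frac{D_1(x)}{J_1(y)}=g(y)J_1(x)-xJ_0(x)+iY_1(x)\big(g(y)-p(x)\big).$$

The function $g$ has a simple zero at the first positive zero $j$ of $J_0$. Both $p$ and $p'$ tend to $0$ at the origin. We can therefore choose $\lambda$ with $g(\lambda\xi)=p(\xi)$ and $\lambda\xi\to j$ as $\xi\to0$.

Then $g(y)-p(x)=O(\xi^2)$ on the interval. The imaginary part above is thus $O(\xi)$, while the real part is $-\xi(1+o(1))$. So $|R_1(x)|$ is bounded below.

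To finish, fix $\tau>0$ with $bM_0(2\tau)>C$, and take $\xi=\tau\varepsilon/\rho$. For $k\rho\in[\tau,(1+\delta)\tau]$ we have

$$|R_n(k\varepsilon)H_n(k\rho)|\ge bM_0(2\tau)>C.$$

This interval of wavenumbers has length $\tau\delta/\rho$, as required. ∎

Taking $\rho=\varepsilon^{1/4}$ and $n=1$ shows that the order $\varepsilon^{5/4}$ for $|I_1|$ cannot be improved.

Now take $r=\rho=L^{-1/12}$, $n=0$ and $C=30$. The right side in Theorem A(b) then equals $21\sqrt2\,|u^i(0)|$, and $21\sqrt2<30$. So for small $\varepsilon$ and a suitable contrast, every admissible $I_0$ has measure at least $cL^{-11/12}$ and contains wavenumbers $k\ge cL^{1/12}$. The exponent $11/12$ is therefore optimal. This also rules out the printed bound of order $L^{-1}\ln L$ and the unscaled inclusion $I_0\subset(0,\zeta_0)$ discussed in Section 1.
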